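\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{con}{Conjecture}
\renewcommand{\thecon}{\Alph{con}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\FF}{\mathsf{F}}
\newcommand{\GG}{\mathsf{G}}
\newcommand{\OO}{\mathsf{O}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Zeta functions of $\Z^d$-actions and Lind's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1996 Lind conjectured that the zeta function of a $\Z^d$-action, $d\geq2$, is meromorphic on a disc determined by the entropy and has the boundary of this disc as a natural boundary. We compare this zeta function with that of a single map whose closed orbits are indexed by the subgroups of $\Z^d$ of corank one.

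For $d=2$ we prove the conjecture for all expansive algebraic actions of completely positive entropy, for all expansive algebraic actions on finite-dimensional groups, and for the hard square shift. For every $d$ we determine the natural boundary of each expansive principal action. For $d\geq3$ it can lie strictly inside the predicted circle, even when the entropy is completely positive.
\end{abstract}
\maketitle

\section{Introduction and main results}

Let $\alpha$ be an action of $\Z^d$ on a space $X$, and let $\LL$ be the set of subgroups $L\leq\Z^d$ of finite index $[L]$. Suppose that, for each $L\in\LL$, the number $\FF(L)$ of points fixed by $L$ is finite. Lind \cite{Lind} defined the \emph{zeta function} of $\alpha$ as
$$\zeta_\alpha(z)=\exp\Big(\sum_{L\in\LL}\frac{\FF(L)}{[L]}z^{[L]}\Big).$$
For $d=1$ this is the Artin--Mazur zeta function, which is often rational. For the full $\Z^2$-shift on $N$ symbols it equals $\prod_{n\geq1}(1-(Nz)^n)^{-1}$, which cannot be continued past $|z|=1/N$.

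Write $\|L\|$ for the length of a shortest nonzero vector of $L$, and set
$$h=\limsup_{\|L\|\to\infty}\frac{\log\FF(L)}{[L]}.$$
For the actions in Theorems~\ref{thm:alg}--\ref{thm:principal} below, $h$ is the topological entropy.

\begin{con}[{Lind \cite[Section~7]{Lind}}]\label{con:lind}
Let $d\geq2$. Then $\zeta_\alpha$ is meromorphic on $|z|<e^{-h}$, and the circle $|z|=e^{-h}$ is a natural boundary.
\end{con}

For arbitrary actions this statement has degenerate exceptions, such as a full $\Z^2$-shift on which a third generator acts trivially. The problem is to decide it for the systems which motivated it. These are shifts of finite type and expansive \emph{algebraic} actions, that is, actions by automorphisms of compact abelian groups. Our first main result concerns the latter.

\begin{thm}\label{thm:alg}
Let $\alpha$ be an expansive algebraic $\Z^2$-action on $X$. Then $\zeta_\alpha$ is meromorphic on $|z|<e^{-h}$. The circle $|z|=e^{-h}$ is a natural boundary if
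\begin{itemize}
\item[(i)] $\alpha$ has completely positive entropy, or
\item[(ii)] $X$ has finite topological dimension.
\end{itemize}
\end{thm}

Case (ii) contains all such actions of zero entropy and all those on zero-dimensional groups. Together, the two cases contain every expansive action dual to a quotient of $\Z[x_1^{\pm1},x_2^{\pm1}]$ by a prime ideal. If $X$ is infinite-dimensional and the entropy is not completely positive, we prove only the first half of Conjecture~\ref{con:lind}; see Remark~\ref{rem:open}.

The \emph{hard square shift} consists of the points of $\{0,1\}^{\Z^2}$ in which no two horizontally or vertically adjacent entries are both~$1$. No closed formula for its entropy is known.

\begin{thm}\label{thm:hard}
Conjecture~\ref{con:lind} holds for the hard square shift.
\end{thm}

Let $R_d=\Z[x_1^{\pm1},\dots,x_d^{\pm1}]$. The \emph{principal} action $\alpha_f$ is the action dual to the module $R_d/(f)$. It is expansive if and only if $f$ has no zero on the unit torus $\T^d\subseteq\C^d$. For a closed subgroup $K\leq\T^d$, let $m_K(f)$ be the mean of $\log|f|$ with respect to Haar measure on $K$. The entropy of $\alpha_f$ is $m_{\T^d}(f)$; see \cite{LSW}.

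\begin{thm}\label{thm:principal}
Let $d\geq2$, let $\alpha_f$ be expansive, and set
$$h_2=\max\{m_K(f)\mid K\leq\T^d\textup{ closed},\ \dim K\geq2\}.$$
Then $\zeta_{\alpha_f}$ is meromorphic on $|z|<e^{-h_2}$, and $|z|=e^{-h_2}$ is a natural boundary. In particular, Conjecture~\ref{con:lind} fails for $f=d+1+x_1+\dots+x_d$ whenever $d\geq3$.
\end{thm}

We use some identities recorded by Carnevale and Voll \cite{CV}. They consider maps $T_r$ with $a_k(\Z^r)$ closed orbits of length $k$, where $a_k(\Z^r)$ is the number of subgroups of index $k$ in $\Z^r$. They analyse products of such maps by passing from orbits to periodic points. This passage turns products into Hadamard products of rational series, and it raises the rank by one, since $T_r$ has
\begin{equation}\label{eq:shift}
\sum_{k\mid n}k\,a_k(\Z^r)=a_n(\Z^{r+1})
\end{equation}
points of period $n$; cf.\ \cite[Section~3.1]{CV}.

We read \eqref{eq:shift} from right to left. Each subgroup $\Lambda\leq\Z^d$ of corank one plays the part of a closed orbit, whose periodic points are the lattices meeting $\Q\Lambda$ in $\Lambda$. We call this set of lattices a \emph{slice}. Thus every rational hyperplane carries a copy of $T_{d-1}$. For algebraic actions, $\FF$ is a Hadamard product of elementary sequences along each slice, which makes the contribution of the slice rational. We then estimate these contributions uniformly near roots of unity.

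Let $\lambda(L)$ be the $(d-1)$-th successive minimum of $L$, and set
$$H=\limsup_{\lambda(L)\to\infty}\FF(L)^{1/[L]}.$$
For $d=2$ we have $H=e^h$. The hypotheses of the following general criterion are defined in Sections~\ref{sec:hadamard} and~\ref{sec:local}.

\begin{thm}\label{thm:local}
Let $d\geq2$. Suppose that $\FF$ is local, that it has rational slices, and that $H>0$. Then $\zeta_\alpha$ is meromorphic on $|z|<1/H$, and $|z|=1/H$ is a natural boundary.
\end{thm}

Section~\ref{sec:subgroups} treats the combinatorics of slices. We prove Theorem~\ref{thm:local} in Section~\ref{sec:analytic} and deduce Theorems~\ref{thm:hard} and~\ref{thm:principal} in Section~\ref{sec:proofs}. Theorem~\ref{thm:alg} is proved in Section~\ref{sec:two}.

Lind \cite{Lind} treated full shifts and some individual algebraic examples, and used the means $m_K(f)$ to compute radii of convergence. Ban, Hu, Lin, and Lin \cite{BHLL} expressed the zeta functions of two-dimensional shifts of finite type as infinite products of rational functions. Their factors are the contributions of the slices in one fixed direction. Miles \cite{Miles} considered mixing algebraic actions, not necessarily expansive, on connected groups of finite dimension. He showed that the unit circle is a natural boundary exactly when the upper growth rate of periodic points is zero. Miles and Ward \cite{MW} obtained natural boundaries for two classes of actions on zero-dimensional groups. Our use of the P\'olya--Carlson method in Theorem~\ref{thm:alg}(ii) follows these two papers. That method is not available in the other cases, where the rescaled series need not have integer coefficients.

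\subsection{Notation}
We write $\N=\{1,2,\dots\}$, and $B_\rho$ for the open Euclidean ball of radius $\rho$ about $0$. The \emph{corank} of $\Lambda\leq\Z^d$ is the rank of $\Z^d/\Lambda$. For $v\in\Z^d$ we put $x^v=x_1^{v_1}\cdots x_d^{v_d}$. The notations $U\ll V$ and $U=O(V)$ are synonymous. A circle is a \emph{natural boundary} if there is no meromorphic continuation across any of its arcs. Throughout, $d\geq2$ and
$$A(z)=\frac{z\zeta_\alpha'(z)}{\zeta_\alpha(z)}=\sum_{L\in\LL}\FF(L)z^{[L]}=\sum_{n\geq1}A_nz^n.$$

\section{Subgroups of free abelian groups}\label{sec:subgroups}

\subsection{Generating series}
For $j\geq0$ let $P_j(z)=\sum_na_n(\Z^j)z^n$, so that $P_0(z)=z$ and $P_1(z)=z/(1-z)$. We have
\begin{equation}\label{eq:zetafree}
\sum_{n\geq1}a_n(\Z^j)n^{-s}=\prod_{i=0}^{j-1}\zeta(s-i);
\end{equation}
see \cite[(1.1)]{CV}. The limit in the next lemma is, up to a factorial, a subsum of the orbit Dirichlet series of $T_{j-1}$ at $s=j$.

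\begin{lem}\label{lem:model}
For $j\geq0$ we have $P_j(e^{-\eps})\ll\eps^{-j}$, uniformly for $\eps>0$. If $j\geq2$, $\xi$ is a root of unity, and $w=(1+\mathrm{i})\eps$, then
$$\lim_{\eps\to0}w^jP_j(\xi e^{-w})=(j-1)!\sum_{m:\ \xi^m=1}\frac{a_m(\Z^{j-1})}{m^j}>0.$$
\end{lem}

\begin{proof}
The cases $j\leq1$ are clear, so let $j\geq2$. By \eqref{eq:zetafree},
$$P_j(z)=\sum_{m\geq1}a_m(\Z^{j-1})E(z^m),\qquad E(y)=\sum_{n\geq1}n^{j-1}y^n.$$
The series $E$ is a Hadamard power of $y/(1-y)^2$. MacMahon's identity \cite[Proposition~1.2]{CV}, in the classical case $q=1$ with all parts equal to $1$, gives
$$E(y)=\frac{\sum_{\pi\in S_{j-1}}y^{1+\operatorname{des}(\pi)}}{(1-y)^j}.$$
Hence $|E(\xi^me^{-mw})|\leq E(e^{-m\eps})\ll(m\eps)^{-j}$. Moreover, $w^jE(\xi^me^{-mw})$ tends to $(j-1)!\,m^{-j}$ if $\xi^m=1$, and to $0$ otherwise. As $\sum_ma_m(\Z^{j-1})m^{-j}$ converges, both claims follow, the second by dominated convergence.
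\end{proof}

The numbers $A_n$ count the periodic points of a single map. This is a form of Lind's product formula, and we need the following consequence.

\begin{lem}\label{lem:cong}
If $\ell$ is a prime not dividing $n$, then $A_{n\ell}\equiv A_n\pmod\ell$.
\end{lem}

\begin{proof}
The stabilizer of an $\alpha$-orbit of finite size $g$ is isomorphic to $\Z^d$. So the orbit contributes $g\,a_{n/g}(\Z^d)$ to $A_n$ if $g\mid n$, and nothing otherwise. By \eqref{eq:shift}, there are integers $\OO(k)\geq0$ with $A_n=\sum_{k\mid n}k\OO(k)$ for all $n$. Thus $A_{n\ell}-A_n=\sum_{k\mid n}k\ell\,\OO(k\ell)$.
\end{proof}

\subsection{Slices}
For any subgroup $\Lambda\leq\Z^d$ set
$$\Lambda'=\Q\Lambda\cap\Z^d,\qquad k(\Lambda)=[\Lambda':\Lambda],\qquad\LL_\Lambda=\{L\in\LL\mid L\cap\Lambda'=\Lambda\}.$$

\begin{lem}\label{lem:count}
If $\Lambda$ has corank $j$ and $k=k(\Lambda)$, then $\sum_{L\in\LL_\Lambda}z^{[L]}=k^jP_j(z^k)$. In particular, $\sum_{L\in\LL_\Lambda}e^{-\eps[L]}\ll\eps^{-j}$, uniformly in $\Lambda$ and $\eps>0$.
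\end{lem}

\begin{proof}
Write $\Z^d=\Lambda'\oplus\Z^j$. A lattice $L\in\LL_\Lambda$ corresponds to its projection $L_1\leq\Z^j$ together with a homomorphism $L_1\to\Lambda'/\Lambda$, and $[L]=k[\Z^j:L_1]$. There are $k^j$ such homomorphisms. The bound follows from Lemma~\ref{lem:model}.
\end{proof}

If $\Lambda$ has corank one, we call $\LL_\Lambda$ a \emph{slice}. The series in Lemma~\ref{lem:count} is then $kz^k/(1-z^k)$, which enumerates the periodic points on one closed orbit of length $k$. Choosing $u'$ with $\Z^d=\Lambda'\oplus\Z u'$, we list the members of the slice as
$$L_{m,b}=\Lambda+\Z(mu'+b),\qquad m\in\N,\quad b\in\Lambda'/\Lambda,\qquad[L_{m,b}]=km.$$

Call $\Lambda$ \emph{$\rho$-short} if $\Lambda\cap B_\rho$ spans $\Q\Lambda$.

\begin{lem}\label{lem:short}
For $\rho\geq2$, the number of $\rho$-short subgroups of $\Z^d$ is at most $\rho^{O(1)}$.
\end{lem}

\begin{proof}
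Choose a basis of $\Q\Lambda$ in $\Lambda\cap B_\rho$, and let $\Lambda_0$ be the group it generates. There are $\rho^{O(1)}$ possibilities for $\Lambda_0$. The group $\Lambda_0'/\Lambda_0$ has order at most $\rho^d$, and its subgroup $\Lambda/\Lambda_0$ is generated by $d$ elements.
\end{proof}

For $\Lambda$ of corank at most one, let $\lambda(\Lambda)$ be the least number $\rho$ such that $\Lambda$ contains $d-1$ independent vectors of length at most $\rho$. Call $L\in\LL$ \emph{long} if $[L]>\lambda(L)^d$.

\begin{lem}\label{lem:long}
Let $\Lambda$ have corank one and put $\lambda=\lambda(\Lambda)$. Then $k(\Lambda)\leq\lambda^{d-1}$. For $L\in\LL_\Lambda$, every vector of $L\setminus\Lambda$ has length at least $[L]/\lambda^{d-1}$. The sets
$$\LL_\Lambda^*=\{L\in\LL_\Lambda\mid[L]>\lambda(\Lambda)^d\}$$
partition the set of long lattices, and $\lambda(L)=\lambda(\Lambda)$ for $L\in\LL^*_\Lambda$.
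\end{lem}

\begin{proof}
In their real span, $\Lambda$ has covolume at most $\lambda^{d-1}$ and $\Lambda'$ has covolume at least $1$. This bounds $k(\Lambda)$. For $v\in L\setminus\Lambda$ we get $[L]\leq[\Lambda+\Z v]\leq\lambda^{d-1}|v|$.

If $L\in\LL_\Lambda^*$, all vectors of $L$ of length at most $\lambda$ therefore lie in $\Lambda$. So $\lambda(L)=\lambda$, the lattice $L$ is long, and $L$ determines $\Q\Lambda$ and hence $\Lambda$. Conversely, let $L$ be long. By Hadamard's inequality, its vectors of length at most $\lambda(L)$ span only a hyperplane $V$. Then $\lambda(L\cap V)=\lambda(L)$ and $L\in\LL^*_{L\cap V}$.
\end{proof}

Set $S_\Lambda(z)=\sum_{L\in\LL_\Lambda^*}\FF(L)z^{[L]}$. For each $\rho$, Lemma~\ref{lem:long} yields
\begin{equation}\label{eq:split}
A(z)=\sum_{\substack{\lambda(L)<\rho\\ L\text{ not long}}}\FF(L)z^{[L]}+\sum_{\lambda(\Lambda)<\rho}S_\Lambda(z)+\sum_{\lambda(L)\geq\rho}\FF(L)z^{[L]},
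\end{equation}
where $\Lambda$ runs over subgroups of corank one. For $\rho\geq2$, the first two sums have at most $\rho^{O(1)}$ terms.

\subsection{Hadamard products and meromorphic continuation}\label{sec:hadamard}
We say that $\FF$ has \emph{rational slices} if
$$Z_\Lambda(z)=\exp\Big(\sum_{L\in\LL_\Lambda}\frac{\FF(L)}{[L]}z^{[L]}\Big)$$
is a rational function for every $\Lambda$ of corank one. Then $S_\Lambda$ differs from $zZ_\Lambda'/Z_\Lambda$ by a polynomial, so it is rational and its poles in $\C$ are simple.

A function on a slice is a \emph{virtual trace} if it is a finite sum
$$L_{m,b}\longmapsto\sum_ie_i\,\chi_i(b)\,\nu_i^m,$$
where $e_i\in\Z$, $\nu_i\in\C$, and the $\chi_i$ are characters of $\Lambda'/\Lambda$.

\begin{lem}\label{lem:trace}
Virtual traces are closed under Hadamard, that is pointwise, products. If $\FF$ is a virtual trace on every slice, then it has rational slices.
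\end{lem}

\begin{proof}
The first claim follows by multiplying out. Summation over $b$ removes the nontrivial characters, whence $Z_\Lambda(z)=\prod_{\chi_i=1}(1-\nu_iz^{k(\Lambda)})^{-e_i}$.
\end{proof}

\begin{pro}\label{pro:mero}
If $\FF$ has rational slices and $H<\infty$, then $\zeta_\alpha$ is meromorphic on $|z|<1/H$.
\end{pro}

\begin{proof}
Let $H_1>H$. For large $\rho$ the last sum in \eqref{eq:split} converges on $|z|<1/H_1$, since $a_n(\Z^d)$ grows polynomially. So $\zeta_\alpha$ is the product of finitely many $Z_\Lambda$ and the exponential of a function holomorphic on this disc.
\end{proof}

\section{Analytic properties and asymptotics}\label{sec:analytic}

In this section $\FF\colon\LL\to[0,\infty)$ may be any function. It need not arise from an action.

\subsection{Local functions}\label{sec:local}
Set $\psi(L)=\FF(L)^{1/[L]}$. We call $\FF$ \emph{local} if there are $C,c>0$ such that, for all $\rho\geq0$,
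\begin{equation}\label{eq:local}
|\psi(L_1)-\psi(L_2)|\leq Ce^{-c\rho}\quad\text{whenever}\quad L_1\cap B_\rho=L_2\cap B_\rho.
\end{equation}

The subgroups of $\Z^d$ form a compact subset of $\{0,1\}^{\Z^d}$. The set $\LL$ is dense in it, because $\Lambda+n!\,\Z^d$ tends to $\Lambda$. If $\FF$ is local, $\psi$ therefore extends continuously to all subgroups, and \eqref{eq:local} persists.

Every subgroup close to $\Lambda$ contains $\Lambda$, as $\Lambda$ is finitely generated. Hence the subgroups of corank at least $j$ form a compact set $\mathcal{S}_j$. Those of corank exactly $j$ are isolated in $\mathcal{S}_j$, since only finitely many groups lie between $\Lambda$ and $\Lambda'$.

For a subgroup $L$, let $L_\rho$ be the intersection of $L$ with the span of $L\cap B_\rho$. This group is $\rho$-short and agrees with $L$ on $B_\rho$. If $L\in\LL$, then $L\in\LL_{L_\rho}$. If $L$ has corank at most one, then $L_\rho\in\mathcal{S}_2$ if and only if $\lambda(L)\geq\rho$.

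\begin{lem}\label{lem:max}
If $\FF$ is local, then $H=\max_{\mathcal{S}_2}\psi$, and every subgroup $L$ of corank at most one satisfies $\psi(L)\leq H+Ce^{-c\lambda(L)}$.
\end{lem}

\begin{proof}
Comparing $L$ with $L_{\lambda(L)}$ gives $\psi(L)\leq\max_{\mathcal{S}_2}\psi+Ce^{-c\lambda(L)}$. Conversely, if a sequence of lattices $L\in\LL$ tends to $\Lambda\in\mathcal{S}_2$, then $\lambda(L)\to\infty$ and $\psi(L)\to\psi(\Lambda)$.
\end{proof}

\subsection{Behaviour at roots of unity}
The poles of $A$ may accumulate along the ray through a root of unity. We therefore approach the boundary obliquely.

\begin{pro}\label{pro:asymp}
Let $\FF$ be local with rational slices, and let $H>0$. Let $r\geq2$ be the largest corank of a subgroup $\Lambda$ with $\psi(\Lambda)=H$. Then the set $\MM$ of such subgroups of corank $r$ is finite. For every root of unity $\xi$, and with $w=(1+\mathrm{i})\eps$,
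$$\lim_{\eps\to0}w^rA(H^{-1}\xi e^{-w})=(r-1)!\sum_{\Lambda\in\MM}\ \sum_{m:\ \xi^{k(\Lambda)m}=1}\frac{a_m(\Z^{r-1})}{m^r}>0.$$
\end{pro}

\begin{proof}
Replacing $\FF(L)$ by $\FF(L)H^{-[L]}$, we may assume that $H=1$. The set $\MM$ is closed in $\mathcal{S}_r$ and consists of isolated points. So it is finite, and $\mathcal{S}_r\setminus\MM$ is compact. Hence there is $\eta\in(0,1)$ with $\psi\leq1-2\eta$ on $\mathcal{S}_r\setminus\MM$.

Put $z=\xi e^{-w}$ and $\rho=(3/c)\log(1/\eps)$. Throughout, $\eps$ is small, so that $Ce^{-c\rho}\leq\eps^2$. Implied constants may depend on $\FF$ and $\xi$. We claim that
\begin{equation}\label{eq:main}
A(z)=\sum_{\Lambda\in\MM}k(\Lambda)^rP_r(z^{k(\Lambda)})+O(\rho^{O(1)}\eps^{1-r}).
\end{equation}
By Lemma~\ref{lem:model}, this proves the proposition. We estimate the three sums in \eqref{eq:split}. The first two are rational and the third will be seen to converge at $z$, so \eqref{eq:split} holds for the continued function.

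\emph{The first sum.} If $L$ is not long and $\lambda=\lambda(L)$, then Lemma~\ref{lem:max} gives $\FF(L)\leq\exp(C\lambda^de^{-c\lambda})\ll1$. So the sum is $O(\rho^{O(1)})$.

\emph{The second sum.} Choose $\lambda_0\geq2$ such that $Ce^{-c\lambda}\leq c/(2\lambda^{d-1})$ for all $\lambda\geq\lambda_0$. The finitely many $S_\Lambda$ with $\lambda(\Lambda)<\lambda_0$ have simple poles, so they contribute $O(1/\eps)$.

Now let $\lambda_0\leq\lambda=\lambda(\Lambda)<\rho$ and $k=k(\Lambda)$. Let $L\in\LL_\Lambda^*$ have index $n$. By Lemmas~\ref{lem:long} and~\ref{lem:max}, both $\psi(L)$ and $\psi(\Lambda)$ are at most $1+Ce^{-c\lambda}$, and $L$ agrees with $\Lambda$ on the ball of radius $n/\lambda^{d-1}$. Therefore
$$|\FF(L)-\psi(\Lambda)^n|\leq n(1+Ce^{-c\lambda})^n\,Ce^{-cn/\lambda^{d-1}}\leq Cne^{-cn/(2\lambda^{d-1})}.$$
The slice has $k\leq\lambda^{d-1}$ members of each index divisible by $k$. On the whole unit disc we thus have
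\begin{equation}\label{eq:orbit}
S_\Lambda(z)=\frac{k\,(\psi(\Lambda)z)^{n_0}}{1-(\psi(\Lambda)z)^k}+O(\lambda^{O(1)}),
\end{equation}
where $n_0\leq2\lambda^d$ is the least multiple of $k$ exceeding $\lambda^d$. Note that $\psi(\Lambda)^{n_0}\ll1$.

Let $q$ be the order of $\xi$. We have $k\eps\leq\rho^{d-1}\eps\leq\pi/q$. So the argument of $z^k$, which is $\arg(\xi^k)-k\eps$, has distance at least $k\eps\geq\eps$ from $2\pi\Z$. As $\psi(\Lambda)\geq0$, the denominator in \eqref{eq:orbit} has modulus at least $\sin\eps$. Hence the second sum is $O(\rho^{O(1)}/\eps)$, which is admissible because $r\geq2$.

\emph{The third sum.} We sort the lattices $L$ according to $\Lambda=L_\rho\in\mathcal{S}_2$, which takes at most $\rho^{O(1)}$ values. We have $|\psi(L)-\psi(\Lambda)|\leq\eps^2$. In particular, $\FF(L)|z|^{[L]}\leq e^{-\eps[L]/2}$, and the sum converges.

By Lemma~\ref{lem:count}, the groups $\Lambda$ of corank less than $r$ contribute $O(\rho^{O(1)}\eps^{1-r})$. If $\Lambda\in\mathcal{S}_r\setminus\MM$, then $\psi(L)\leq1-\eta$, so these lattices contribute $O(1)$ in total.

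Finally, let $\Lambda\in\MM$. If $L_\rho=\Lambda$ and $[L]=n$, then
$$|\FF(L)-1|\,|z|^n\leq n\eps^2e^{-\eps n/2}\ll\eps e^{-\eps n/4}.$$
By Lemma~\ref{lem:count}, we may replace $\FF(L)$ by $1$ at a cost of $O(\eps^{1-r})$. For small $\eps$ the group $\Lambda$ is $\rho$-short. So for each $L\in\LL_\Lambda$, either $L_\rho=\Lambda$ or $L_\rho$ has corank less than $r$. At a further cost of $O(\rho^{O(1)}\eps^{1-r})$, we may therefore extend the summation to all of $\LL_\Lambda$. Lemma~\ref{lem:count} now gives \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Meromorphy is Proposition~\ref{pro:mero}. If $\zeta_\alpha$ continued meromorphically across an arc of $|z|=1/H$, then so would $A$. It would then be holomorphic at $\xi/H$ for some root of unity $\xi$, contradicting Proposition~\ref{pro:asymp}.
\end{proof}

\begin{rem}
For $d=2$ we have $r=2$ and $\MM=\{0\}$. The limit in Proposition~\ref{pro:asymp} is then $\pi^2/(6q^2)$, where $q$ is the order of $\xi$. This is the same value as for the generating function of integer partitions.
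\end{rem}

\section{Proofs of Theorems~\ref{thm:hard} and~\ref{thm:principal}}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:hard}}
We verify the hypotheses of Theorem~\ref{thm:local}. Clearly $1\leq\psi\leq2$, so $H>0$.

Rationality of the slices is a transfer matrix argument, as in \cite{BHLL}. The configurations fixed by a group $\Lambda$ of rank one form a one-dimensional shift of finite type under translation by $u'$. In a higher block presentation, it is given by a transition matrix $T$, on whose states $\Lambda'/\Lambda$ acts by permutation matrices $U_b$ commuting with $T$. Then $\FF(L_{m,b})=\operatorname{tr}(T^mU_b)$. Simultaneous triangularization shows that this is a virtual trace, so Lemma~\ref{lem:trace} applies.

For locality we use Weitz's theorem \cite[Section~2]{Weitz} on strong spatial mixing. It applies at activity $1$ to graphs of maximum degree at most $4$, because $1<27/16$, and provides constants $C_1,c_1>0$ with the following property. Choose an independent set of a finite such graph uniformly at random, and condition on its restriction to a set of vertices at distance at least $s$ from a vertex $o$. Then the probability that $o$ is vacant varies by at most $C_1e^{-c_1s}$ as the restriction varies.

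The number $\FF(L)$ counts the independent sets of the quotient $\mathcal{G}_L$ of the square grid by $L$. If $L$ contains a standard basis vector, then every vertex has a loop and $\FF(L)=1$. Otherwise we delete the vertices one at a time in random order; cf.\ \cite{GK,AP}. Give the vertices independent uniform labels in $[0,1]$. Let $p_o\in[1/2,1]$ be the probability that $o$ is vacant in the subgraph induced on the vertices whose label is at least that of $o$. Deleting $o$ from this subgraph multiplies the number of independent sets by $p_o$. Hence $\FF(L)\prod_op_o=1$ and, by vertex transitivity,
\begin{equation}\label{eq:cavity}
\log\psi(L)=-\mathbb{E}\log p_0.
\end{equation}

Let $L_1\cap B_\rho=L_2\cap B_\rho$ with $\rho\geq4$, and put $s=\lfloor(\rho-2)/2\rfloor$. Either both quotients have loops, and $\psi(L_1)=\psi(L_2)=1$, or neither has. The induced balls of radius $s$ about $0$ in $\mathcal{G}_{L_1}$ and $\mathcal{G}_{L_2}$ are isomorphic, since they are determined by the lattice vectors of length at most $2s+1$. Use the same labels on both balls. Conditioning on the vertices at distance $s$, we see that the two values of $p_0$ are averages of the same conditional probabilities. By Weitz's theorem they differ by at most $C_1e^{-c_1s}$. Now \eqref{eq:cavity} implies \eqref{eq:local}. \qed

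\subsection{Proof of Theorem~\ref{thm:principal}}\label{sec:principal}
For $\Lambda\leq\Z^d$ let $\Lambda^\perp\leq\T^d$ be its annihilator. The number of points of $\alpha_f$ fixed by $L$ is the order of the cokernel of $f$ on the group ring $\Z[\Z^d/L]$, namely
$$\FF_f(L)=\prod_{\omega\in L^\perp}|f(\omega)|.$$
The function $\log|f|$ is real analytic on $\T^d$, so its Fourier coefficients $c_v$ decay exponentially. Orthogonality of characters gives $\log\psi(L)=\sum_{v\in L}c_v$. Hence $\FF_f$ is local, and
$$\log\psi(\Lambda)=\sum_{v\in\Lambda}c_v=m_{\Lambda^\perp}(f)$$
for every subgroup $\Lambda$. Each closed subgroup of $\T^d$ has the form $\Lambda^\perp$, and its dimension is the corank of $\Lambda$. By Lemma~\ref{lem:max}, $H=e^{h_2}$.

Let $\Lambda$ have corank one, and choose coordinates in which $\Lambda'=\Z^{d-1}\times0$ and $u'=(0,\dots,0,1)$. Then $L_{m,b}^\perp$ consists of the pairs $(\chi,y)$, where $\chi$ is a character of $\Lambda'/\Lambda$ and $y^m=\chi(b)^{-1}$. No root $\theta$ of the Laurent polynomial $f(\chi,y)$ has modulus $1$, and
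$$\prod_{y^m=\chi(b)^{-1}}|y-\theta|=\max(1,|\theta|)^m\,\big|1-(\chi(b)\theta^m)^{\pm1}\big|,$$
with the sign chosen so that $|\theta^{\pm1}|<1$. The multiset of pairs $(\chi,\theta)$ is stable under complex conjugation. So the absolute values may be dropped in the full product, and there is $\Theta>0$ with
$$\FF_f(L_{m,b})=\Theta^m\prod_{(\chi,\theta)}\big(1-(\chi(b)\theta^m)^{\pm1}\big).$$
This is a Hadamard product of virtual traces. Lemma~\ref{lem:trace} and Theorem~\ref{thm:local} yield the first assertion.

Let $f=d+1+x_1+\dots+x_d$. It has no zero on the closed unit polydisc, so $h=\log(d+1)$ by the mean value property. On the torus $K$ given by $x_3=\dots=x_d=1$ we likewise find $m_K(f)=\log(2d-1)$. Hence $h_2>h$ for $d\geq3$. \qed

\medskip
As this $f$ is irreducible and $h>0$, the action $\alpha_f$ has completely positive entropy; see \cite[Section~6]{LSW}.

\section{Algebraic actions and the special case $d=2$}\label{sec:two}

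Let $\alpha$ be as in Theorem~\ref{thm:alg}. The dual group $M$ of $X$ is a module over $R=R_2$. Expansiveness means that $M$ is finitely generated and that no prime in its support has a zero on $\T^2$; see \cite[Chapter~II]{Schmidt}. Fix a filtration of $M$ with quotients $R/\mathfrak{p}$, where each $\mathfrak{p}$ is prime. As $R$ is factorial of dimension $3$, either $\mathfrak{p}=(f)$ with $f\neq0$, or $\dim R/\mathfrak{p}\leq1$. Let $\Delta$ be the product of the generators $f$ which occur, taken with multiplicity. We use the following results of Lind, Schmidt, and Ward \cite[Sections~3, 4, 6, and~7]{LSW}.
\begin{itemize}
\item[(a)] The entropy of $\alpha$ equals both $m_{\T^2}(\Delta)$ and $\lim_{\|L\|\to\infty}[L]^{-1}\log\FF(L)$.
\item[(b)] If the entropy is completely positive, then all associated primes of $M$ are principal.
\end{itemize}

\subsection{Periodic points as a Hadamard product}
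Let $v=ku$, with $u\in\Z^2$ primitive and $k\in\N$. Fix $u'$, depending only on $u$, such that $u,u'$ is a basis of $\Z^2$. For $L=L_{m,b}$ in the slice of $\Z v$, put $y=x^{u'}$ and $t=x^by^m$.

For an $R$-module $Y$, write $Y^v$ and $Y_v$ for the kernel and cokernel of $x^v-1$ on $Y$. Write $Y^t$ and $Y_t$ for those of $t-1$. Let $K_i(Y)$ be the homology of the Koszul complex of the regular sequence $x^v-1,\,t-1$ with coefficients in $Y$. Thus $K_i(Y)=\operatorname{Tor}_i^R(\Z[\Z^2/L],Y)$, and $K_2(Y)$ is the submodule $Y^L$ of elements fixed by $L$. By duality, $\FF(L)=|K_0(M)|$.

All modules $Y$ below are finitely generated, and their annihilators have no zero on $\T^2$. The quotient of $\Z[\Z^2/L]$ by such an annihilator has no complex point, so it is finite. Hence the $K_i(Y)$ are finite. Put
$$e_L(Y)=\frac{|K_0(Y)|\,|K_2(Y)|}{|K_1(Y)|}\qquad\text{and, if }Y=Y^v,\qquad e_t(Y)=\frac{|Y_t|}{|Y^t|}.$$
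Both are multiplicative in short exact sequences and equal $1$ on finite modules. We have $K_0(Y)=(Y_v)_t$ and $K_2(Y)=(Y^v)^t$, and there is an exact sequence $0\to(Y^v)_t\to K_1(Y)\to(Y_v)^t\to0$. Therefore
\begin{equation}\label{eq:euler}
e_L(Y)=e_t(Y_v)/e_t(Y^v).
\end{equation}

\begin{pro}\label{pro:factor}
We have $\FF(L)=\FF_\Delta(L)\GG(L)$, where $\GG(L)=|K_1(M)|/|K_2(M)|$ is a positive integer. On the slice of $\Z v$,
\begin{equation}\label{eq:G}
\GG(L_{m,b})=|Q^t|\;\Theta_v^m\prod_i\big(1-\chi_i(b)\mu_i^m\big).
\end{equation}
Here $Q$ is the largest finite submodule of $M_v$, the $\chi_i$ are characters of $\Z u/\Z v$, and $|\mu_i|<1$. The number $\Theta_v\geq1$ and the $\mu_i$ depend only on $u$ and $M^v$. If $M^v$ is finite, then $\Theta_v=1$ and the product is empty. Otherwise $\Theta_v>1$.
\end{pro}

\begin{proof}
Let $D=R/\mathfrak{p}$ occur in the filtration. If $\mathfrak{p}=(f)$, then $f$ is injective on $\Z[\Z^2/L]$. So $K_1(D)=K_2(D)=0$ and $e_L(D)=\FF_f(L)$. If $\dim D\leq1$, then either $D^v=D_v=D$, or $D^v=0$ and $D_v$ is finite. In both cases $e_L(D)=1$ by \eqref{eq:euler}. Thus $e_L(M)=\FF_\Delta(L)$, which is the asserted factorization. Since $\FF(L)=e_t(M_v)\,|(M_v)^t|$, equation \eqref{eq:euler} also gives
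$$\GG(L)=|(M_v)^t|\;e_t(M^v).$$
The module $(M_v)^t$ is finite, so it equals $Q^t$.

Every irreducible factor of $x^v-1$ has a zero on $\T^2$. So the quotients $D$ in a prime filtration of $M^v$ have dimension at most one. The infinite ones, with their multiplicities, are determined by $M^v$. In such a $D$ we have $t\neq1$, because $K_0(D)$ is finite. Hence $e_t(M^v)$ is the product of the integers $|D/(t-1)D|$, which we now compute. Note that $x^u$ is a $k$-th root of unity in $D$.

If $D$ has positive characteristic, then $D=\mathbb{F}[y^{\pm1}]$ is a Laurent polynomial ring over the finite field $\mathbb{F}$ generated by $x^u$. So $|D/(t-1)D|=|\mathbb{F}|^m$.

Otherwise $D$ has finite index in the ring of $S$-integers of a number field, where $S$ is the finite set of places at which $D$ is unbounded. The product formula gives
$$|D/(t-1)D|=\prod_{\wp\in S}|t-1|_\wp;$$
cf.\ \cite{CEW}. We have $|y|_\wp\neq1$ for all $\wp\in S$. At finite places this holds because $x^u$ and $y^{\pm1}$ generate $D$, and at infinite places by expansiveness. Pairing conjugate embeddings, we obtain
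$$|D/(t-1)D|=\Big(\prod_{\wp\in S}\max(1,|y|_\wp)\Big)^m\prod_{\sigma\colon D\hookrightarrow\C}\big(1-\sigma(t)^{\pm1}\big),$$
with signs chosen so that $|\sigma(y)^{\pm1}|<1$. The first bracket exceeds $1$, since $\prod_{\wp\in S}|y|_\wp=1$. This proves \eqref{eq:G}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:alg}: meromorphy and case (i)}
The number $|Q^t|$ is the trace of $t$ in the permutation representation of $\Z^2/\Z v$ on $Q$, so it is a virtual trace. By Section~\ref{sec:principal}, so is $\FF_\Delta$. By Proposition~\ref{pro:factor} and Lemma~\ref{lem:trace}, $\FF$ has rational slices. Meromorphy now follows from (a) and Proposition~\ref{pro:mero}.

Assume (i). By (b), the associated primes of $M$ are principal, say $(f_1),\dots,(f_s)$. Choose $g=(f_1\cdots f_s)^e$ annihilating $M$. Localize at the complement of the union of the $(f_i)$. Then $R$ becomes a principal ideal domain, and both $M$ and $R/(g)$ embed in their localizations. The localization of $M$ is a direct sum of cyclic modules killed by $g$, each of which embeds in the localization of $R/(g)$. Clearing denominators, we obtain an exact sequence
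$$0\to M\to(R/(g))^n\to Y\to0.$$

Since $K_1$ and $K_2$ vanish on $R/(g)$, we get $K_2(M)=0$ and $K_1(M)\cong Y^L$. The finite module $Y^L$ lies in the largest finite submodule $Y_0$ of $Y$. Let $\Gamma_a\in\LL$ be the stabilizer of $a\in Y_0$. Then $\GG(L)=|\{a\in Y_0\mid L\leq\Gamma_a\}|$, and so
$$A(z)=\sum_{a\in Y_0}A^{\Gamma_a}\big(z^{[\Gamma_a]}\big),\qquad A^\Gamma(z)=\sum_{L\leq\Gamma}\FF_\Delta(L)z^{[\Gamma:L]}.$$

The series $A^\Gamma$ belongs to the restriction of $\alpha_\Delta$ to $\Gamma\cong\Z^2$. This is an expansive algebraic action, so it has rational slices by the above. Its function $\psi$ is the $[\Gamma]$-th power of that of $\alpha_\Delta$. Hence it is local, with $H=e^{h[\Gamma]}$. We apply Proposition~\ref{pro:asymp} to each summand. All the limits are positive, so $w^2A(e^{-h}\xi e^{-w})$ has a positive limit for every root of unity $\xi$. We conclude as in the proof of Theorem~\ref{thm:local}. \qed

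\subsection{Proof of Theorem~\ref{thm:alg}: case (ii)}
Here $M\otimes\Q$ has finite dimension. So every principal prime in the filtration is generated by a rational prime, and we may take $\Delta=N\in\N$. Then $e^h=N$ and $\FF_\Delta(L)=N^{[L]}$. The series
$$B(z)=A(z/N)=\sum_{L\in\LL}\GG(L)z^{[L]}=\sum_{n\geq1}b_nz^n$$
has integer coefficients and is meromorphic on the unit disc.

P\'olya's theorem \cite{Polya} states that a series $\sum b_nz^{-n}$ with integer coefficients is rational if it extends holomorphically to the connected complement of a compact set of transfinite diameter less than $1$. Suppose that $B$ continues meromorphically across an arc of the unit circle. Then it is meromorphic on a simply connected domain of conformal radius greater than $1$ about $0$. Shrinking this domain slightly leaves finitely many poles, and finite sets do not affect transfinite diameters. So $B$ is rational. We show that this is impossible.

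\emph{Suppose first that $M^v$ is finite for all $v\neq0$.} By \eqref{eq:G}, $\GG$ is bounded on each slice. By \eqref{eq:split} and (a), $B$ converges on the unit disc. By the theorems of Fatou and Kronecker, the poles of such a rational series with integer coefficients are roots of unity. So there are $q\in\N$ and polynomials $p_n$ with rational coefficients, depending only on $n$ modulo $q$, such that $b_n=p_n(n)$ for large $n$.

Fix any $n$. For large primes $\ell\equiv1\pmod q$, Lemma~\ref{lem:cong} gives
$$N^nb_n=A_n\equiv A_{n\ell}=N^{n\ell}p_n(n\ell)\equiv N^np_n(0)\pmod\ell;$$
cf.\ \cite{Minton} for such congruence arguments. Hence $b_n=p_n(0)$ for all $n$, and the sequence $(b_n)$ is bounded. But $b_n\geq a_n(\Z^2)\geq n$, a contradiction.

\emph{Suppose now that some $M^v$ is infinite.} We show that $B$ has infinitely many poles.

An infinite $M^v$ has an associated prime $\mathfrak{p}$ which contains $x^v-1$ and has infinite residue ring. This prime is associated to $M$. It determines the line $\Q v$, since $K_0(R/\mathfrak{p})$ is finite for every lattice. So the vectors $v$ with $M^v$ infinite lie on finitely many lines $\Q u$. As $M$ is Noetherian, there is $k_0\in\N$ such that $M^{ku}\subseteq M^{k_0u}$ for these $u$ and all $k$. Then $M^{ku}=M^{\gcd(k,k_0)u}$. Consequently, the numbers $\Theta_v$ and $\mu_i$ in \eqref{eq:G} take only finitely many values as $v$ varies, and
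\begin{equation}\label{eq:stable}
\Theta_{\ell v}=\Theta_v\qquad\text{for all $v\neq0$ and all primes $\ell\nmid k_0$}.
\end{equation}

Write $k(v)=k(\Z v)$ and $B_v(z)=\sum_{m,b}\GG(L_{m,b})z^{k(v)m}$. Expand the product in \eqref{eq:G}. Every pole of $B_v$ then has modulus $\beta^{-1/k(v)}$, where $\beta\leq\Theta_v$ lies in a finite set independent of $v$. Only the term $|Q^t|\Theta_v^m$ gives $\beta=\Theta_v$, and $|Q^t|$ is positive and periodic in $m$. So $B_v$ has a simple pole with negative residue at the positive real point $\Theta_v^{-1/k(v)}$.

Let $\theta=\max_v\Theta_v^{1/k(v)}>1$, attained at $v_0$. Let $\ell$ be a large prime and $z_\ell=\theta^{-1/\ell}$. By \eqref{eq:stable}, $B_{\ell v_0}$ has a pole at $z_\ell$. Suppose that $B_v$ also has a pole there. Then $k(v)/\ell=\log\beta/\log\theta$ for some $\beta\leq\Theta_v$ in our finite set. As $\ell$ is large, this forces $\ell\mid k(v)$. By \eqref{eq:stable},
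$$\Theta_v=\Theta_{v/\ell}\leq\theta^{k(v)/\ell}=\beta\leq\Theta_v.$$
So $z_\ell=\Theta_v^{-1/k(v)}$, and the residue of $B_v$ at $z_\ell$ is negative.

By \eqref{eq:split} and (a), for large $\rho$ the difference between $B$ and the sum of the $B_v$ with $|v|<\rho$, taken up to sign, is holomorphic at $z_\ell$. The residues cannot cancel, so $B$ has a pole at $z_\ell$ for every large prime $\ell$. Hence $B$ is not rational. \qed

\begin{rem}\label{rem:open}
A typical action not covered by (i) or (ii) is the product of $\alpha_{3+x_1+x_2}$ with the action dual to $R/(x_1-2,x_2-3)$. Here $\Delta$ is not constant, so the integrality used in case (ii) is lost. Also $\GG(n\Z^2)=\gcd(2^n-1,3^n-1)$ is unbounded, so the argument for case (i) does not apply. We leave the existence of the natural boundary for such mixed actions open.
\end{rem}

\end{document}
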